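\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\re{\mathrm{Re}\,}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\begin{center}
{\Large\textbf{Classical conformal blocks via AdS/CFT\\[2mm] beyond the probe approximation}}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the worldline description of classical Virasoro blocks to particles of finite mass. For the $n$-point block near the OPE limit we construct a bulk geometry in which all external and intermediate particles backreact. Starting from the Virasoro algebra, we prove that the classical block converges and that its derivatives with respect to the masses are given by the worldline lengths. This gives the block/length correspondence to all orders in the lightness parameter. We then find the second order of the heavy-light expansion in closed form, for any $n$ and arbitrary light external and intermediate dimensions. It is a sum of two-body terms built from the probe momenta and one universal function. For $n=4,5$ we check it against known series expansions.
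\end{abstract}

\section{Introduction}

At large central charge, Virasoro conformal blocks \cite{BPZ} have a dual description in terms of massive particles in $AdS_3$. This description is well developed when the light particles are probes of a fixed background. Our aim is to include their gravitational field.

We consider the $n$-point block on the sphere in the comb channel,
\be
\label{block}
\cF=\langle\Delta_n|V_{n-1}(z_{n-1})\cdots V_2(z_2)|\Delta_1\rangle
=\prod_{i=2}^{n-1}z_i^{\tilde\Delta_{i-1}-\Delta_i-\tilde\Delta_{i-2}}\;\hat\cF(q)\;,
\qquad q_k=\frac{z_{k+1}}{z_{k+2}}\;.
\ee
Here $z_1=0$, $z_n=\infty$, and $\hat\cF=1+\cO(q)$ is a power series. The intermediate dimensions are $\tilde\Delta_k$, $k=1,\dots,n-3$, and we put $\tilde\Delta_0=\Delta_1$, $\tilde\Delta_{n-2}=\Delta_n$. The index $I$ labels all lines of the dual diagram, external ($I=i$) and intermediate ($I=\tilde k$). The vertex $v=2,\dots,n-1$ joins the lines $\tilde{v-2}$, $v$, $\tilde{v-1}$. With $c=1+6(b+1/b)^2$ and $\hbar=b^2$, the classical block is
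\be
f=\lim_{\hbar\to0}\hbar\ln\cF\;,\qquad
\hbar\Delta_I=\epsilon_I=\eta_I(1-\eta_I)\;,\qquad \alpha_I=1-2\eta_I\;.
\ee
A particle of dimension $\epsilon_I$ produces a conical defect of total angle $2\pi\alpha_I$, so $\eta_I$ is proportional to its mass. To introduce the lightness parameter $\delta$ we set $z_{n-1}=1$ and
\be
\label{family}
\eta_{n-1}=\eta_h+\delta\, m_{n-1}\;,\qquad \eta_n=\eta_h+\delta\, m_n\;,\qquad
\eta_I=\delta\, m_I\quad\text{for all other lines}\;.
\ee
We use two such families. In the \textit{heavy-light} family $\eta_h>0$ and $m_{n-1}=-m_n\equiv m_h$. We then write $\epsilon_h=\eta_h(1-\eta_h)$ and $\alpha=1-2\eta_h$. In the \textit{scaling} family $\eta_h=0$, so that all masses are scaled together.

The first order in $\delta$ is given by the weighted length of a geodesic tree. This was found for $n=4$ in \cite{FKW,HKS}. Alkalaev and Belavin \cite{AB} proposed the $n$-point tree and verified the proposal for $n=5$, to first order in one superlight dimension. The monodromy and geodesic equations were later shown to be equivalent for $n=5$ \cite{AB2} and for any $n$ \cite{Alk}. Steiner trees and further heavy operators were studied in \cite{AP1,AP2}, and the full first-order five-point block was recently computed in \cite{BB}.

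Less is known at higher orders. The second order was found for the four-point \textit{vacuum} block \cite{BFM,FK}, where it can be viewed as the exchange of a boundary reparametrization mode \cite{CJ}. For non-vacuum exchange the $1/c$ correction is known for four light operators \cite{BGR}. At finite masses, a junction of three defects was studied in \cite{CL}, and a description of vacuum blocks by non-intersecting defects was proposed in \cite{CWZ}. Closest to our bulk analysis is \cite{MMN}, where the action of a four-point configuration with a backreacting intermediate particle was obtained by integrating the length of that particle over its mass.

We obtain two results. The first is an exact block/length correspondence. Call the masses \textit{admissible} if at each vertex they obey the strict triangle inequalities and $\eta_I+\eta_J+\eta_K<1$. For admissible masses and small complex $q$ we construct a hyperbolic three-manifold whose conical defects form the dual diagram and end at the points $z_i$. Let $\ell_I$ be their regularized lengths. Then, for both families \eqref{family},
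\be
\label{main1}
\re f(z|\delta)=-\int_0^\delta d\delta'\,\sum_I m_I\,\ell_I(z|\delta')-C(\delta)\;,
\ee
where $C(\delta)$ is explicit and independent of $z$. The $n$-point proposal of \cite{AB} is the linear term of this identity. A formula of this type is expected from the variation of the gravitational action, as in \cite{MMN}. We prove it for the series \eqref{block}, without assuming the duality or the monodromy method.

The second result is the complete next-to-leading term in the heavy-light family. Let $s_i=-\ln(1-z_i)$ be the positions of the light operators on the cylinder, where the block is
\be
\label{gdef}
g=f-\sum_{i=1}^{n-2}\epsilon_i s_i=\delta\, g_1+\delta^2 g_2+\dots\;.
\ee
The probe momenta are $p_i=\partial g_1/\partial s_i$ for $i\geq2$, and $p_1$ is fixed by $\sum_{i=1}^{n-2}p_i=2\alpha m_h$. Then
\be
\label{main2}
\boxed{\;
\begin{aligned}
g_2={}&\sum_{1\leq j<i\leq n-2}\Big[p_ip_j\,G(s_{ij})+(m_ip_j-m_jp_i)\,G'(s_{ij})-m_im_j\,G''(s_{ij})\Big]\\
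&+\frac12\sum_{i=2}^{n-2}\mu_i\,(\mu_i+4\tilde m_{i-1})\;,
\end{aligned}\;}
\ee
where $s_{ij}=s_i-s_j$, $\mu_i=\tilde m_{i-2}+m_i-\tilde m_{i-1}$, and
\be
\label{G}
G(s)=\frac2\alpha\int_0^s d\sigma\,\sinh\big[\alpha(s-\sigma)\big]\,\ln\Big[2\sinh\frac\sigma2\Big]\;.
\ee
To our knowledge, this term was not previously available in closed form for non-vacuum heavy-light blocks, even at $n=4$.

In Sec.~\ref{sec:boundary} we prove that the classical block converges and compute its derivatives with respect to the dimensions. In Sec.~\ref{sec:bulk} we build the bulk geometry and prove \eqref{main1}. Formula \eqref{main2} is derived in Sec.~\ref{sec:pert} and compared with known expansions in Sec.~\ref{sec:examples}. Sec.~\ref{sec:conclusion} states what remains open.

\section{Boundary computation}
\label{sec:boundary}

We need three properties of the block, all of which have antecedents. Exponentiation was conjectured in \cite{Zam} and proved for formal series in \cite{BDK,GH}. The monodromy method is standard \cite{Zam,LLNZ}, and convergence for $n=4$ is treated in \cite{Men}. The derivative formula \eqref{deriv} is a version of the statement that $f$ generates the variety of opers \cite{NRS,LLNZ,Tes}. We give direct proofs, since we need any $n$, exact normalizations, and control of the resonant point $\delta=0$.

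\subsection{Classical limit}
\label{sec:exp}

Allow each $\epsilon_I=\hbar\Delta_I$ to be a power series in $\hbar$, with $\tilde\alpha_k\notin\mathbb Z$ at $\hbar=0$. We show that \textit{every coefficient of $\hbar\ln\hat\cF(q)$ is a power series in $\hbar$, whose constant term depends only on the $\epsilon_I$ at $\hbar=0$.}

In each Verma module introduce
\be
|\nu\rangle=\exp\Big(\sum_{r>0}\nu_rL_{-r}\Big)|\Delta\rangle\;,\qquad
\langle\bar\nu|=\langle\Delta|\exp\Big(\sum_{r>0}\bar\nu_rL_r\Big)\;.
\ee
The Taylor coefficients of $|\nu\rangle$ form a basis. Thus $\cK=\langle\bar\nu|V(1)|\nu\rangle$ and $\cG=\langle\bar\nu|\nu\rangle$ generate the matrix of a vertex operator and the Gram matrix. Their coefficients are polynomials in $c$ and the dimensions, fixed by the commutation relations alone. In a tensor product of two theories these parameters add, while $\cK$ and $\cG$ multiply. The coefficients of $\ln\cK$ and $\ln\cG$ are therefore additive polynomials, hence linear. It follows that $\hbar\ln\cK$ and $\hbar\ln\cG$ are regular at $\hbar=0$.

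Give $\nu_r,\bar\nu_r$ degree one and $\hbar$ degree two. For an intermediate line,
\be
\hbar\ln\cG=B_2+B\;,\qquad B_2=\sum_{r>0}\beta_r\bar\nu_r\nu_r\;,\qquad
\beta_r=\frac r2\,(r^2-\tilde\alpha^2)\Big|_{\hbar=0}\neq0\;.
\ee
Each monomial of $B$ has degree at least three and the same nonzero level in $\nu$ and $\bar\nu$. Define
\be
(\mathcal A\circ\mathcal B)(\bar\nu,\nu)=\exp\Big(\hbar\sum_r\beta_r^{-1}\partial_{\omega_r}\partial_{\bar\omega_r}\Big)\,
\mathcal A(\bar\nu,\omega)\,\mathcal B(\bar\omega,\nu)\,\Big|_{\omega=\bar\omega=0}\;.
\ee
This is the matrix product with the inverse of the diagonal matrix $e^{B_2/\hbar}$ inserted. By the linked cluster theorem, $\hbar\ln(e^{A_1/\hbar}\circ e^{A_2/\hbar}\circ\cdots)$ is a sum of connected graphs whose vertices are the monomials of $A_1,A_2,\dots$. Each graph is weighted by $\hbar^{\text{loops}}$. A graph with vertices of degrees $d_j$ has degree $2+\sum_j(d_j-2)$.

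Let us solve $\cG\circ\cH=e^{B_2/\hbar}$ in the form $\cH=e^{(B_2+B')/\hbar}$, with $B'$ of the same type as $B$. The condition says that $B+B'$ cancels the graphs containing at least two vertices from $B$ and $B'$. Such a graph has higher degree than each of its vertices. So $B'$ is determined recursively and is regular in $\hbar$.

The block is $\hat\cF=\cK_{n-1}\circ\cH_{n-3}\circ\cdots\circ\cH_1\circ\cK_2$, with the outer arguments set to zero and $\nu_r\to q_k^r\nu_r$ in $\cH_k$. A monomial in $q$ fixes the total level of every contraction, so finitely many graphs contribute to it. The graph expansion now proves the claim.

\subsection{Monodromy problem and convergence}
\label{sec:mono}

From now on $0<\eta_I<1/2$ unless stated otherwise. Consider the equation $\psi''+T\psi=0$ with
\be
\label{T}
y^2T(y)=a_0+\sum_{i=2}^{n-1}\Big[\frac{\epsilon_iz_iy}{(y-z_i)^2}+\frac{(a_{i-1}-a_{i-2})\,y}{y-z_i}\Big]\;,
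\qquad a_0=\epsilon_1\;,\quad a_{n-2}=\epsilon_n\;.
\ee
If we choose
\be
\label{ak}
a_k=\tilde\epsilon_k+\lim_{\hbar\to0}\hbar\,q_k\partial_{q_k}\ln\hat\cF\;,\qquad k=1,\dots,n-3\;,
\ee
then the residue of $T$ at $z_i$ is $c_i=\partial f/\partial z_i$. In the $k$-th annulus $|z_{k+1}|<|y|<|z_{k+2}|$ we use the variables $u=z_{k+1}/y$, $u'=y/z_{k+2}$ and $q_j$ with $j\neq k$. Note that $uu'=q_k$. The function $y^2T$ is holomorphic in these variables near zero, and its $y$-independent part is $a_k$.

\paragraph{Formal solution.} Insert on the line $\tilde k$ the degenerate field of dimension $-\frac12-\frac34\hbar$ at the point $y$. Shift the dimension on the outer half of this line according to the fusion rule, and leave all other dimensions unchanged. The resulting block $\Psi$ obeys the decoupling equation \cite{BPZ}
\be
\label{bpz}
\Big[\frac1\hbar\partial_y^2-\frac1y\partial_y+\frac{\Delta_1}{y^2}+\sum_{i=2}^{n-1}\Big(\frac{\Delta_i}{(y-z_i)^2}+\frac{z_i}{y(y-z_i)}\partial_{z_i}\Big)\Big]\Psi=0\;.
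\ee
At $\hbar=0$ the classical dimensions of $\Psi$ are those of $\cF$ with an identity operator inserted. By Sec.~\ref{sec:exp}, the ratio $\Psi/\cF$ has a limit $\psi$, coefficient by coefficient. Up to a $y$-independent factor, $\psi$ is $y^{(1+\tilde\alpha_k)/2}$ times a series starting with one. Multiplying \eqref{bpz} by $\hbar/\cF$ we get $\psi''+T\psi=0$ with the parameters \eqref{ak}.

Write $R=y\psi'/\psi=\frac12(1+\tilde\alpha_k)+\sum_{r\neq0}R_r$, where the subscript denotes the part proportional to $y^r$. The equation $yR'+R^2-R+y^2T=0$ becomes
\be
\label{ric}
(r+\tilde\alpha_k)R_r=-(y^2T)_r-\sum_{j\neq0,r}R_jR_{r-j}\quad(r\neq0)\;,\qquad
a_k=\tilde\epsilon_k-\sum_{j\neq0}R_jR_{-j}\;.
\ee
The first relation expresses the $R_r$ through the $a$'s, order by order in $u,u'$. The last sum is divisible by $q_k$. Hence the system \eqref{ric}, taken for all $k$, has a unique formal solution $a(q)$, namely \eqref{ak}.

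\paragraph{Analytic solution.} Now treat the $a_k$ as free parameters. Let $M_k$ be the monodromy of $(\psi,y\psi')$ along the circle through $y$ in the $k$-th annulus. It is holomorphic in $u,u',q_j$ near zero. Its trace does not depend on $y$, so it is holomorphic in $q$. Impose
\be
\label{mon}
\det(M_k-1)=4\sin^2\pi\tilde\eta_k\;,\qquad k=1,\dots,n-3\;.
\ee
At $q=0$ the left-hand side is computed from $T=a_k/y^2$. It equals $4\sin^2\pi\eta$, where $a_k=\eta(1-\eta)$. So $a_k=\tilde\epsilon_k$ is a solution with an invertible diagonal Jacobian. The implicit function theorem extends it holomorphically in $q$ and in the dimensions.

This works uniformly along a family \eqref{family} with $0\leq\delta\leq\delta_0$. Put $a_k=\delta\hat a_k$. At $\delta=0$ we have $T=\epsilon_h/(y-1)^2$, which is regular for $|y|<1$. Therefore $M_k=1+\delta N_k$ with $N_k$ holomorphic. We replace \eqref{mon} by $\det N_k=4\delta^{-2}\sin^2(\pi\delta\tilde m_k)$. At $q=0$, $\delta=0$ this reads $\hat a_k^2=\tilde m_k^2$, and the Jacobian is again invertible. By compactness, the solution is holomorphic for $\delta$ near $[0,\delta_0]$ and $q$ in a fixed polydisc.

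The eigenvalues of $M_k$ (of $N_k$ at $\delta=0$) are distinct. The corresponding solutions $\psi_\pm$ define functions $R^\pm=y\psi_\pm'/\psi_\pm$, which are holomorphic in $u,u',q_j$ and equal $\frac12(1\pm\tilde\alpha_k)$ at $u=u'=0$. The mean of $R^\pm$ over the circle is fixed modulo integers by the eigenvalue. By continuity it equals $\frac12(1\pm\tilde\alpha_k)$. Thus the Taylor series of $R^+$ satisfies \eqref{ric}, and the analytic solution coincides with the formal one.

We conclude that \textit{the series for $f$ converges near $q=0$, and its derivatives $c_i$ solve \eqref{mon}. Along \eqref{family}, $f$ is holomorphic in $\delta$ near $[0,\delta_0]$ and vanishes at $\delta=0$.}

\subsection{Dependence on the dimensions}
\label{sec:deriv}

\paragraph{Adapted coordinates.} In the $k$-th annulus set $\zeta_k=(\psi_+/\psi_-)^{1/\tilde\alpha_k}$. The function $y\zeta_k'/\zeta_k=(R^+-R^-)/\tilde\alpha_k$ has mean one, so $\zeta_k$ is single-valued. This function is close to one for $|u|,|u'|<\rho$, with $\rho$ small and fixed. Then $\ln\zeta_k$ is injective on the corresponding strip in $\ln y$, and $\zeta_k$ is a coordinate on this part of the annulus. In this coordinate $\psi_\pm\propto\zeta_k^{(1\pm\tilde\alpha_k)/2}(\zeta_k')^{-1/2}$.

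Cut the sphere along curves $\Gamma_k$ of constant $|\zeta_k|$, and cap each cut with the disc around $\zeta_k=0$ or $\zeta_k=\infty$. Each vertex $v$ yields a sphere with three marked points. Let $x=x_v(y)$ be the global coordinate in which the lines $\tilde{v-2}$, $v$, $\tilde{v-1}$ sit at $0,1,\infty$. The differential equation, acting on $(-\frac12)$-differentials, extends over the caps with regular singularities at their centers. It is therefore the hypergeometric equation with
\be
\label{hyp}
x^2T_v(x)=\epsilon_{(0)}+\frac{\epsilon_{(1)}\,x}{(x-1)^2}+\frac{(\epsilon_{(\infty)}-\epsilon_{(0)})\,x}{x-1}\;,
\ee
where the subscripts refer to the positions of the three lines.

Near each marked point define $\xi_{v,I}(x)$ by requiring that $\xi^{\alpha_I}$ be the ratio of the two Frobenius solutions, with $\xi\simeq x$, $x-1$, $1/x$ respectively. These functions of $x$ do not depend on $z$. On the two sides of the cut $\Gamma_k$ they are proportional to $1/\zeta_k$ and $\zeta_k$. We can thus assign a number $t_I$ to each line,
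\be
\label{t}
t_{\tilde k}=\xi_{k+1,\tilde k}\;\xi_{k+2,\tilde k}\;,\qquad t_i=\frac{d\xi_{v,i}}{dy}\Big|_{y=z_i}\;,
\ee
where for $i=n$ the derivative is taken with respect to $1/y$.

The capped spheres do not depend on the positions of the cuts, so we may glue near fixed values of $|y/z_v|$. The gluing maps are then holomorphic in $q$ and $\delta$, including $q=0$ and $\delta=0$. The same holds for $x_v$, since normalized uniformizing coordinates depend holomorphically on parameters \cite{AhB}. At $q=0$ the gluing maps extend over the caps, so that $x_v=y/z_v$. Up to factors $1+\cO(q)$ we find
\be
\label{t0}
t_{\tilde k}\simeq q_k\;,\qquad t_1\simeq1/z_2\;,\qquad t_i\simeq1/z_i\quad(2\leq i\leq n-1)\;,\qquad t_n\simeq z_{n-1}\;.
\ee

\paragraph{Reciprocity relation.} Let $d_z$ be a variation of the points and $d_\epsilon$ a variation of the dimensions. Put $P_\pm=\psi_\pm'/\psi_\pm$ and $Z=\zeta_k/\zeta_k'=\tilde\alpha_k/(P_+-P_-)$. From $P_\pm'+P_\pm^2+T=0$ we get $Z'=(P_++P_-)Z$. Integration by parts gives
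\be
\label{floq}
\oint_{\Gamma_k}Z\,d_\epsilon T\,dy=-\oint_{\Gamma_k}Z\,(\partial_y+2P_+)\,d_\epsilon P_+\,dy
=-\tilde\alpha_k\oint_{\Gamma_k}d_\epsilon P_+\,dy=2\pi i\,d\tilde\epsilon_k\;.
\ee
The vector field $X_v=-d_zx_v/x_v'$, with $d_z$ taken at fixed $y$, is holomorphic on the $v$-th piece of the sphere. It equals $-d_z\xi/\xi'$ for each $\xi=\xi_{v,I}(x_v(y))$. Hence \eqref{t} implies
\be
X_{k+1}-X_{k+2}=Z\,d_z\ln t_{\tilde k}\quad\text{on }\Gamma_k\;,\qquad
X_v=dz_i-(y-z_i)\,d_z\ln t_i+\dots\quad\text{near }z_i\;,
\ee
and $X_{n-1}=y\,d_z\ln t_n+\cO(1)$ at infinity. Apply the residue theorem to $X_v\,d_\epsilon T\,dy$ on each piece and sum over $v$. Using \eqref{floq} we obtain
\be
\sum_i d_\epsilon c_i\,dz_i=\sum_I d\epsilon_I\;d_z\ln t_I\;.
\ee
Since $c_i=\partial f/\partial z_i$, the difference $\partial f/\partial\epsilon_I-\ln t_I$ does not depend on $z$. It vanishes as $q\to0$, by \eqref{block} and \eqref{t0}. Therefore
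\be
\label{deriv}
\frac{\partial f}{\partial\eta_I}=\alpha_I\ln t_I\qquad\text{for every line }I\;.
\ee

\section{Worldlines with backreaction}
\label{sec:bulk}

A solution of Euclidean $AdS_3$ gravity with point particles has curvature $-1$ away from the worldlines. The worldlines are geodesics with cone angles $2\pi\alpha_I$. For admissible masses we first describe one cubic vertex, cf. \cite{CL}, and then glue the vertices together.

\subsection{Vertex analysis}

Let the lines $I,J,K$ meet at $v$, and put $\Sigma=\eta_I+\eta_J+\eta_K$. Admissibility is exactly the condition that a spherical triangle with angles $\pi\alpha_I,\pi\alpha_J,\pi\alpha_K$ exists. Its sides are given by the half-side formula
\be
\label{side}
\sin^2\frac{\theta_{IJ}}2=\frac{\sin\pi\Sigma\;\sin\pi(\Sigma-2\eta_K)}{\sin2\pi\eta_I\;\sin2\pi\eta_J}\;.
\ee
Doubling the triangle gives a sphere with three conical points and a metric $d\Omega_v^2$ of curvature one. The cone
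\be
\label{cone}
ds^2=dr^2+\sinh^2r\;d\Omega_v^2
\ee
is hyperbolic and contains three defects that meet at $r=0$.

A local isometry $w$ from $d\Omega_v^2$ to the round sphere $4|dw|^2/(1+|w|^2)^2$ is a ratio of solutions of \eqref{hyp}, by the Schwarz theory of triangle maps. The isometry $w_I$ that vanishes at the point $I$ is multiplied by a phase around that point. Up to a phase, therefore,
\be
w_I=\kappa_{v,I}\;\xi_{v,I}^{\alpha_I}\;,\qquad\kappa_{v,I}>0\;.
\ee
To find $\kappa_{v,I}$, consider the Frobenius solutions $\varphi_I=\xi_{v,I}^{(1+\alpha_I)/2}(d\xi_{v,I}/dx)^{-1/2}$ in the upper half-plane. Write $\langle\varphi,\psi\rangle=\varphi\psi'-\varphi'\psi$ for the Wronskian. We have
\be
\varphi_{(0)}=x^{\frac{1+\alpha_{(0)}}2}(1-x)^{\frac{1-\alpha_{(1)}}2}\,
{}_2F_1\Big(\tfrac{1+\alpha_{(0)}-\alpha_{(1)}+\alpha_{(\infty)}}2,\tfrac{1+\alpha_{(0)}-\alpha_{(1)}-\alpha_{(\infty)}}2;1+\alpha_{(0)};x\Big)\;.
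\ee
Gauss's formula at $x=1$ and the symmetry between the three points give
\be
\label{W}
W_{IJ}\equiv|\langle\varphi_I,\varphi_J\rangle|=\frac{\Gamma(2-2\eta_I)\,\Gamma(2-2\eta_J)}{\Gamma(2-\Sigma)\,\Gamma(1-\Sigma+2\eta_K)}\;.
\ee

On the other hand, $w_J=(Aw_I+B)/(\bar A-\bar Bw_I)$ with $|A|^2+|B|^2=1$ and $|B|=\sin(\theta_{IJ}/2)$. So the Wronskian of $w_I(w_I')^{-1/2}$ and $w_J(w_J')^{-1/2}$ has modulus $|B|$. Since $w_I(w_I')^{-1/2}=(\kappa_{v,I}/\alpha_I)^{1/2}\varphi_I$, we obtain $\kappa_{v,I}\kappa_{v,J}W_{IJ}^2=\alpha_I\alpha_J\sin^2(\theta_{IJ}/2)$. These three equations are solved by
\be
\label{kappa}
\kappa_{v,I}^2=\frac{(1-\Sigma)^2}{\alpha_I^2}\;
\frac{\gamma(2\eta_I)^2\,\gamma(\Sigma-2\eta_I)}{\gamma(\Sigma)\,\gamma(\Sigma-2\eta_J)\,\gamma(\Sigma-2\eta_K)}\;,
\qquad\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)}\;.
\ee

\subsection{Multi-line configuration}

\paragraph{Gluing the vertices.} Around the line $I$ the metric \eqref{cone} can be written as $(dh^2+|dw_I|^2)/h^2$, where $\arg w_I$ has period $2\pi\alpha_I$. The vertex is at $h=1$, $w_I=0$, and the line is $w_I=0$, $h<1$. For $\varrho<1$ the hemisphere $h^2+|w_I|^2=\varrho^2$ is totally geodesic. It crosses the line orthogonally at the distance $-\ln\varrho$ from the vertex. A ray from the vertex crosses it at most once, so the half-ball under it lies inside the cone over the disc $|w_I|<\varrho$.

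Place the cuts $\Gamma_k$ in the middle of the annuli. By \eqref{t0}, the two caps attached to $\Gamma_k$ have $|\xi|=\cO(|q_k|^{1/2})$. For small $q$ they are discs $|w|<\varrho$ and $|\hat w|<\hat\varrho$ with $\varrho,\hat\varrho<1$. Different caps on one sphere are disjoint, and so are the half-balls over them. Remove all these half-balls.

By \eqref{t}, the two sides of $\Gamma_k$ are identified by
\be
w\,\hat w=\kappa_{k+1,\tilde k}\;\kappa_{k+2,\tilde k}\;t_{\tilde k}^{\,\tilde\alpha_k}\;.
\ee
This is a M\"obius map. It extends to an isometry that identifies the two hemispheres, and we glue along it. The hemispheres are totally geodesic and orthogonal to the defect, so no new singularity appears. We obtain a hyperbolic manifold whose conformal boundary is the original $y$-sphere. Its defects form the dual diagram and end at $z_1,\dots,z_n$.

\paragraph{The lengths.} The intermediate line has length $\ell_{\tilde k}=-\ln(\varrho\hat\varrho)$. We cut an external line by the hemisphere that passes through a boundary point with $|y-z_i|=1/\Lambda$, or $|y|=\Lambda$ for $i=n$. This hemisphere has $\varrho\simeq\kappa_{v,i}(|t_i|/\Lambda)^{\alpha_i}$. We define $\ell_i$ by subtracting $\alpha_i\ln\Lambda$ from the length and sending $\Lambda\to\infty$. In both cases $\ell_I=-\alpha_I\ln|t_I|-\sum_{v\in I}\ln\kappa_{v,I}$, where the sum runs over the vertices on the line. Comparison with \eqref{deriv} gives
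\be
\label{length}
\frac{\partial\,\re f}{\partial\eta_I}=-\ell_I-\sum_{v\in I}\ln\kappa_{v,I}\;.
\ee
This holds for every line, all admissible masses, and all sufficiently small nonzero $q_k$.

Suppose that one of the two families \eqref{family} is admissible at $\delta_0$. Then it is admissible for $0<\delta\leq\delta_0$, and the constants \eqref{kappa} have finite nonzero limits at $\delta=0$. By Sec.~\ref{sec:mono}, a single polydisc in $q$ serves for the whole interval, and $f=0$ at $\delta=0$. Integrating \eqref{length} we obtain \eqref{main1} with
\be
C(\delta)=\int_0^\delta d\delta'\,\sum_I\sum_{v\in I}m_I\ln\kappa_{v,I}\;.
\ee
The real part and the asymptotics \eqref{block} determine the holomorphic function $f$. Every admissible set of masses lies on a scaling family, so no operator has to be light.

\paragraph{The probe limit.} In the heavy-light family with $m_h=0$, let $\delta\to0$. The cone of a light vertex becomes smooth hyperbolic space, and \eqref{side} gives
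\be
\cos\theta_{IJ}=\frac{m_K^2-m_I^2-m_J^2}{2m_Im_J}\;.
\ee
This says that the three unit tangent vectors, weighted by the masses, sum to zero. At the heavy vertex \eqref{side} shows that the heavy lines join into one straight defect, which the last intermediate line meets at a right angle. These are the equilibrium conditions of \cite{AB} in the conical defect background. The linear term of \eqref{main1} is thus their $n$-point correspondence. It holds here without restricting the operators to one time slice.

\section{The perturbation theory}
\label{sec:pert}

We now prove \eqref{main2}. We rewrite $df/d\delta$ as an action that is stationary at $\delta=0$ with respect to the intermediate lines. Its first correction then depends only on the displacement of the boundary data, which can be found explicitly.

Consider the heavy-light family with $0<\alpha<1$, real $m_h$, positive light masses $m_I$, small positive $q_k$, and small real $\delta$. Then $f$ is real. The triangle inequalities are not needed in this section. The sign $\doteq$ means equality up to terms independent of $z$.

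\subsection{The action in terms of Wronskians}

For each line $I$ at a vertex $v$, the function $\psi_{v,I}=\varphi_I(x_v)(x_v')^{-1/2}$ solves $\psi''+T\psi=0$. We continue all these solutions to the upper half-plane. For real data $x_v$ preserves the upper half-plane, so \eqref{W} and \eqref{t} give
\be
\label{wr}
|\langle\psi_{v,I},\psi_{v,J}\rangle|=W_{IJ}\;,\qquad
|\langle\psi_{k+1,\tilde k},\psi_{k+2,\tilde k}\rangle|=\tilde\alpha_k\,|t_{\tilde k}|^{\tilde\alpha_k/2}\;.
\ee
These numbers are nonzero near $\delta=0$. For an external line we have, up to a phase, $\psi_{v,i}=|t_i|^{\alpha_i/2}\chi_i$. Here $\chi_i\simeq(y-z_i)^{(1+\alpha_i)/2}$ and $\chi_n\simeq y^{(1-\alpha_n)/2}$ are the normalized Frobenius solutions. Define
\be
\label{S}
S=-\sum_v\sum_{\{I,J\}}(m_I+m_J-m_K)\ln|\langle\psi_{v,I},\psi_{v,J}\rangle|
+2\sum_k\tilde m_k\ln|\langle\psi_{k+1,\tilde k},\psi_{k+2,\tilde k}\rangle|\;,
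\ee
where the inner sum runs over the three pairs of lines at $v$, and \textit{each external $\psi_{v,i}$ is replaced by $\chi_i$}.

Regard $S$ as a function of vectors in a two-dimensional space. It is $SL(2)$ invariant. It does not change when an intermediate vector is rescaled, and it shifts by $-2m_i\ln|\lambda|$ under $\chi_i\to\lambda\chi_i$. Hence \eqref{wr} and \eqref{deriv} give
\be
\label{dfS}
\frac{df}{d\delta}=\sum_I m_I\alpha_I\ln|t_I|\doteq S\;.
\ee
At $\delta=0$ this is a form of the additive probe action of \cite{BB}. Relation \eqref{dfS} holds at finite $\delta$.

\paragraph{Stationarity.} We claim that \textit{at $\delta=0$ the function $S$ is stationary with respect to every intermediate vector.} By the symmetry $x\to1/x$ it is enough to consider the vector $\varphi_{(0)}$ at some vertex. Rescaling it has no effect. It remains to vary it along the second Frobenius solution of \eqref{hyp},
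\be
\varphi^-=x^{\eta_{(0)}}\Big(1-\frac{\epsilon_{(0)}+\epsilon_{(1)}-\epsilon_{(\infty)}}{2\eta_{(0)}}\,x+\dots\Big)\;.
\ee
The vector at the other end of the line is proportional to $\varphi^-$, so the last sum in \eqref{S} does not change.

Put $d=m_{(1)}-m_{(\infty)}$. Let $\alpha_*=1$ at a light vertex and $\alpha_*=\alpha$ at the heavy one. As $\delta\to0$,
\be
\varphi_{(0)}=x+\dots\;,\qquad
\varphi^-=1-\Big(\frac12+\frac{\alpha_*d}{2m_{(0)}}\Big)x+\dots\;,\qquad
\varphi_{(1),(\infty)}\propto(1-x)^{\frac{1\pm\alpha_*}2}\;.
\ee
Evaluating the Wronskians at $x=0$ we find
\be
\frac{\langle\varphi^-,\varphi_{(1)}\rangle}{\langle\varphi_{(0)},\varphi_{(1)}\rangle}=\frac{\alpha_*(m_{(0)}-d)}{2m_{(0)}}\;,\qquad
\frac{\langle\varphi^-,\varphi_{(\infty)}\rangle}{\langle\varphi_{(0)},\varphi_{(\infty)}\rangle}=-\frac{\alpha_*(m_{(0)}+d)}{2m_{(0)}}\;.
\ee
In the variation of $-S$ these ratios have the weights $m_{(0)}+d$ and $m_{(0)}-d$. They cancel, which proves the claim.

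\paragraph{Passing to the cylinder.} Set $y=1-e^{-s}$ and multiply all solutions by $(dy/ds)^{-1/2}$. This preserves Wronskians and maps the upper half-plane to the strip $0<\mathrm{Im}\,s<\pi$. From now on we normalize the external solutions by
\be
\label{chi}
\chi_i\simeq(s-s_i)^{1-\eta_i}\;,\qquad
\chi_{n-1}\simeq e^{-\alpha_{n-1}s/2}\;\;(s\to+\infty)\;,\qquad
\chi_n\simeq e^{\alpha_ns/2}\;\;(s\to-\infty)\;.
\ee
Here and below $i,j\leq n-2$. This rescales $\chi_i$ by $e^{\alpha_is_i/2}$, so by \eqref{gdef} relation \eqref{dfS} becomes $dg/d\delta\doteq S$. In particular,
\be
\label{g12}
g_1\doteq S\big|_{\delta=0}\;,\qquad 2g_2\doteq\frac{dS}{d\delta}\Big|_{\delta=0}\;.
\ee

At $\delta=0$ we have $\chi_i^{(0)}=\frac2\alpha\sinh\frac{\alpha(s-s_i)}2$. By \eqref{g12} and stationarity, the derivative of $S$ with respect to the parameter $s_i$ in $\chi_i^{(0)}$ is $p_i$ for $i\geq2$. Invariance of $S$ under a translation of all the vectors shows that the sum of these derivatives over $i\geq1$ is $2\alpha m_h$. So the statement holds for $i=1$ as well. Together with the scaling rule, this determines the response of $S$ to a small change $\phi$ of $\chi_i^{(0)}$:
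\be
\label{resp}
\Delta S=-p_i\,\phi(s_i)-2m_i\,\phi'(s_i)\qquad\text{for real }\phi\;.
\ee

\subsection{Second-order solution}

The potential on the cylinder is $(1-y)^2T-\frac14$. It is $2\pi i$-periodic and tends to $-\alpha_{n-1}^2/4$ and $-\alpha_n^2/4$ at the two ends. At $s_j$ it has a double pole with coefficient $\epsilon_j$, and for $j\geq2$ the residue is $\partial g/\partial s_j$. These properties fix it to be
\be
-\frac{\alpha^2}4+\frac\delta2\sum_jD_j\coth\frac{s-s_j}2+\cO(\delta^2)\;,\qquad D_j=p_j+m_j\frac{\partial}{\partial s_j}\;.
\ee
The derivatives in $D_j$ never act on the momenta.

For a vector field $X(s)$ put $\cL_X\psi=X\psi'-\frac12X'\psi$. A direct substitution shows that, to first order, $1+\delta\cL_X$ preserves Wronskians. It maps unperturbed solutions to perturbed ones if $X'''-\alpha^2X'=\sum_jD_j\coth\frac{s-s_j}2$. The function \eqref{G} obeys $G''-\alpha^2G=2\ln[2\sinh\frac s2]$, so we can take
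\be
X(s)=\sum_jD_j\,G(s-s_j)\;.
\ee
We need the following properties of $G$, which follow from \eqref{G} and from this differential equation:
\begin{align}
&G(s)=H(s)\ln s+(\text{even, analytic at }s=0)\;,\qquad H(s)=\frac{2(\cosh\alpha s-1)}{\alpha^2}\;,\label{G1}\\
&G(s)=s^2\big(\ln s-\tfrac32\big)+\cO(s^4\ln s)\;,\qquad s\to0\;,\label{G2}\\
&G(s)=C_+e^{\alpha s}+C_-e^{-\alpha s}-\frac s{\alpha^2}+\cO(e^{-s})\;,\qquad s\to+\infty\;.\label{G3}
\end{align}
The constants $C_\pm$ depend only on $\alpha$.

Write each vector in \eqref{S} as $(1+\delta\cL_X)(\psi^{(0)}+\delta\phi)+\cO(\delta^2)$, where $\psi^{(0)}$ and $\phi$ solve the unperturbed equation. All the vectors are analytic in $\delta$ by Sec.~\ref{sec:boundary}. The common factor drops out of $S$. By stationarity, only the corrections $\phi$ of the external vectors contribute to $dS/d\delta$.

Continued through the strip to $s<0$, the function $G$ becomes $G(|s|)+i\pi H(s)$. Since $H'''=\alpha^2H'$, the last term adds to $\phi$ an imaginary multiple of a real unperturbed solution. At $\delta=0$ all the vectors are real on the real axis, up to constant phases. Such an addition therefore does not change the moduli in \eqref{S} at first order. We may thus treat $G$ as a real even function.

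\paragraph{Light operators.} Let $\sigma=s-s_i>0$ and $Y_i(s)=\sum_{j\neq i}D_jG(s-s_j)$. From \eqref{G2},
\be
\cL_X\chi_i^{(0)}=Y_i(s_i)+\Big(\frac12Y_i'(s_i)+2m_i\Big)\sigma-m_i\,\sigma\ln\sigma+\cO(\sigma^2\ln\sigma)\;.
\ee
By \eqref{chi}, the full first-order term of $\chi_i$ is $-m_i\sigma\ln\sigma+\cO(\sigma^2\ln\sigma)$. Hence $\phi_i(s_i)=-Y_i(s_i)$ and $\phi_i'(s_i)=-\frac12Y_i'(s_i)-2m_i$. According to \eqref{resp}, the light operators contribute to $dS/d\delta$ the amount
\be
\label{light}
\sum_i\big[p_iY_i(s_i)+m_iY_i'(s_i)+4m_i^2\big]\doteq2\sum_{j<i}D_iD_j\,G(s_i-s_j)\;.
\ee

\paragraph{Heavy operators.} Introduce
\be
A_\pm=\sum_j(p_j\pm\alpha m_j)\,e^{\pm\alpha s_j}\;,\qquad E=\sum_j(p_js_j+m_j)\;.
\ee
Insert \eqref{G3} into $\cL_Xe^{\mp\alpha s/2}$ at $s\to\pm\infty$ and compare with \eqref{chi}. The terms linear in $s$ reproduce the shifts of $\alpha_{n-1}$ and $\alpha_n$. The remaining terms give
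\be
\begin{aligned}
\phi_{n-1}&=\phantom{-}\alpha C_+A_-\,e^{\alpha s/2}+\frac{E-2m_h}{2\alpha}\,e^{-\alpha s/2}\;,\\
\phi_n&=-\alpha C_+A_+\,e^{-\alpha s/2}+\frac{E+2m_h}{2\alpha}\,e^{\alpha s/2}\;.
\end{aligned}
\ee
The second terms rescale $\chi_{n-1}$ and $\chi_n$. Since $m_{n-1}=-m_n$, the quantity $E$ cancels and they contribute a constant.

The first terms are the action of $\cL_U$ on the two heavy vectors, where $U=-C_+(A_-e^{\alpha s}+A_+e^{-\alpha s})$. This operator is an element of $sl(2)$. By invariance and stationarity we may instead apply $-\cL_U$ to the light external vectors. By \eqref{resp}, the result is $\sum_iD_iU(s_i)=-2C_+A_+A_-$.

This is also a constant. Indeed, by \eqref{G1}, a circuit around all light operators shifts $X$ by
\be
2\pi i\sum_jD_jH(s-s_j)=\frac{2\pi i}{\alpha^2}\big(A_-e^{\alpha s}+A_+e^{-\alpha s}-4\alpha m_h\big)\;.
\ee
The corresponding operator $\cL$ is the first-order monodromy $N_{n-3}$, whose eigenvalues are $\pm2\pi i\,\tilde m_{n-3}$. Computing its square in the basis $e^{\pm\alpha s/2}$ gives $A_+A_-=\alpha^2(4m_h^2-\tilde m_{n-3}^2)$. Combining this with \eqref{g12} and \eqref{light} we arrive at
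\be
\label{pair}
g_2\doteq\sum_{j<i}D_iD_j\,G(s_i-s_j)\;,
\ee
which is the first line of \eqref{main2}.

\paragraph{The constant term.} Let all $q_k$ be equal and tend to zero. By \eqref{block}, up to $\cO(q)$ we have for $i\geq2$
\be
s_ip_i=-\mu_i\;,\qquad s_i\sum_{j<i}p_j=\mu_i\;,\qquad\sum_{j<i}(p_js_j+m_j)=\tilde m_{i-2}\;.
\ee
Expand $G(s_i-s_j)$ in $s_j/s_i$ and use \eqref{G2}. Up to $\cO(q\ln q)$, the sum over $j<i$ in \eqref{pair} is
\be
\begin{aligned}
&-\mu_i^2\big(\ln s_i-\tfrac32\big)+2\mu_i(m_i+\tilde m_{i-2})(\ln s_i-1)-2m_i\tilde m_{i-2}\ln s_i\\
&\qquad=(\tilde m_{i-2}^2+m_i^2-\tilde m_{i-1}^2)\ln s_i-\tfrac12\,\mu_i(\mu_i+4\tilde m_{i-1})\;.
\end{aligned}
\ee
The logarithm is exactly the $\delta^2$ term of the prefactor in \eqref{block}. The block has no constant term in this limit. This fixes the second line of \eqref{main2} and completes the proof.

\paragraph{Range of validity.} Near $\delta=0$ the argument of Sec.~\ref{sec:mono} uses only $\tilde m_k\neq0$, and $G$ is entire in $\alpha^2$. Both sides of \eqref{main2} are therefore holomorphic in the points, the masses and $\epsilon_h$. The formula extends to complex values of these parameters with $\tilde m_k\neq0$, including the BTZ range $\alpha^2<0$. It also persists away from small $q$, along any path on which $g_1$ continues analytically and $s_{ij}\notin2\pi i\mathbb Z$.

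\section{Four- and five-point blocks}
\label{sec:examples}

Let $m_h=0$. The papers \cite{HKS,AB} use the opposite sign for $f$ and scale $\epsilon_I$ rather than $\eta_I$. Write $f=\delta f_1+\delta^2f_2+\dots$ for our expansion. Since $\eta=\epsilon+\epsilon^2+\dots$, the second-order coefficient for the scaling $\epsilon_I=\delta m_I$ is
\be
\label{conv}
f_{\delta^2}=f_2+\sum_Im_I^2\,\frac{\partial f_1}{\partial m_I}\;,\qquad f_2=g_2-\sum_im_i^2s_i\;.
\ee

\paragraph{The 4-pt case.} Take $m_1=m_2=m$, $\tilde m_1=\tilde m$ and $s=s_2$. The probe action and momentum are \cite{HKS}
\be
\label{seed}
g_1=-2m\ln\Big[\frac2\alpha\sinh\frac{\alpha s}2\Big]+\tilde m\ln\Big[\frac4\alpha\tanh\frac{\alpha s}4\Big]\;,\qquad
p=\frac{\alpha\,(\tilde m-2m\cosh\frac{\alpha s}2)}{2\sinh\frac{\alpha s}2}\;.
\ee
With $p_2=-p_1=p$, formula \eqref{main2} gives
\be
\label{four}
\begin{aligned}
g_2&=-p^2G(s)-2mp\,G'(s)-m^2G''(s)+\tfrac12(2m-\tilde m)(2m+3\tilde m)\\
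&=(2m^2-\tilde m^2)\ln s+\frac{\alpha^2(12m^2+16m\tilde m+7\tilde m^2)-\tilde m(4m+\tilde m)}{144}\,s^2+\dots\;.
\end{aligned}
\ee
On the other hand, the first two levels of the Virasoro block give, exactly in the dimensions,
\be
g=(\tilde\epsilon_1-2\epsilon_1)\ln s-\frac{(4\epsilon_1+\tilde\epsilon_1)(3\alpha^2+\tilde\epsilon_1)}{48\,(3+4\tilde\epsilon_1)}\,s^2+\dots\;.
\ee
Its $\delta^2$ term coincides with \eqref{four}. In the vacuum limit $\tilde m\to0$, the next order of \eqref{four} and \eqref{conv} give $f_{\delta^2}=m^2\big(\frac1{90}\epsilon_h-\frac{11}{270}\epsilon_h^2\big)z_2^4+\dots$, in agreement with eq.~(2.29) of \cite{HKS}.

\paragraph{The 5-pt case.} The function $g_1$ for the general five-point block is computed in \cite{BB}. Formula \eqref{main2} turns it into the second-order block with no further equations to solve.

To compare with \cite{AB}, take $m_1=m_2=m$, $\tilde m_1=\tilde m_2=\tilde m$ and a superlight $m_3$. Their result adds the term $-m_3\ln\big[\alpha^{-1}\sinh\alpha(s_3-\frac{s_2}2)\big]$ to \eqref{seed}. Up to $\cO(m_3^2)$ the momenta are
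\be
p_{1,2}=\mp p+\frac{m_3Q}2\;,\qquad p_3=-m_3Q\;,\qquad Q=\alpha\coth\alpha\Big(s_3-\frac{s_2}2\Big)\;.
\ee
Put $F(\sigma)=G'(\sigma)-Q\,G(\sigma)$. The term of \eqref{main2} linear in $m_3$ is
\be
\label{five}
\begin{aligned}
&m_3\Big\{2\tilde m+p\,\big[F(s_3-s_2)-F(s_3)\big]-m\,\big[F'(s_3-s_2)+F'(s_3)\big]\Big\}\\
&\qquad=m_3\Big\{\Big(\frac{2m}3+\frac{\tilde m}6\Big)q_1^2+\Big(\frac16-\frac{8\epsilon_h}9\Big)\tilde m\,q_2^2+\cO(q^3)\Big\}\;.
\end{aligned}
\ee
The conversion \eqref{conv} does not affect this term. All four coefficients agree with the series for $f_{\delta^2}$ obtained from the AGT representation in Sec.~2.2 of \cite{AB}. The first line of \eqref{five} sums that part of the series to all orders in $q_1,q_2$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the correspondence between $n$-point classical blocks and worldline graphs is exact once the lengths are measured in the backreacted geometry and integrated over the masses. The first correction to the probe approximation is a pairwise interaction of the light operators. Up to a constant, it depends on the intermediate dimensions only through the probe momenta. Every explicit probe solution therefore gives an explicit second-order block. By \eqref{length}, it also gives the leading change in the length of each worldline.

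Our proofs cover the comb channel on the sphere. The geometric statement is established for admissible masses in a neighborhood of $q=0$, whose size we have not estimated. Beyond it an intermediate line may shrink to zero length, and the continuation of the geometry through that point remains to be understood. It would also be interesting to evaluate \eqref{dfS} at third order, and to extend \eqref{main2} to backgrounds with three heavy operators.

\end{document}
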